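\documentclass[a4paper]{amsart}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Fractional heat equation with a gradient term]{Fujita exponents for non-local parabolic equations with a gradient term, with and without the Hardy--Leray potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

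\begin{abstract}
We find the critical exponents of the problem
\[
\begin{cases}
(\partial_t-\Delta)^sw=\frac{\la}{|x|^{2s}}w+|Dw|^p+f, &\text{in }\R^N\times(0,T),\\
w=0, &\text{in }\R^N\times(-\infty,0],
\end{cases}
\]
where $0<s\le1$ and $D$ is either $\nabla$, of order $\sigma=1$, or the non-local gradient $(-\Delta)^{\sigma/2}$. For $\sigma<2s$ there are explicit exponents $F(\la)<p_+(\la)$ with the following properties.
\begin{itemize}
\item Let $0<\la\le\Lambda_{N,s}$, the Hardy--Leray constant. Positive local solutions exist for some $f\ge0$ if and only if $p<p_+(\la)$, and global ones if and only if $F(\la)<p<p_+(\la)$.
\item Let $\la=0$. Then the two gradients behave differently.
\begin{itemize}
\item For $D=\nabla$, solutions with regular data never blow up.
\item For $D=(-\Delta)^{\sigma/2}$, with $N\ge4$, or $N=3$ and $\sigma\le s$, every non-trivial, bounded, compactly supported datum with non-negative integral produces blow-up if $p\le F(0)$. Small data give global solutions if $p>F(0)$.
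\end{itemize}
\end{itemize}
The last blow-up result appears to be new even for the heat operator. It holds although the equation has global positive supersolutions for every $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with local and global solvability of the non-local parabolic problem
\begin{equation}\label{prob}
\begin{cases}
H^sw=\dfrac{\la}{|x|^{2s}}w+|Dw|^p+f, &\text{in }\R^N\times(0,T),\\
w=0, &\text{in }\R^N\times(-\infty,0],
\end{cases}
\end{equation}
where $0<s\le1$, $N\ge2$, $N>2s$, $p>1$ and $0\le\la\le\Lambda_{N,s}$ (see \eqref{def_la}). The operator $D$ has order $\sigma$ and is one of
\[
D=\nabla\quad(\sigma=1),\qquad\qquad D=A:=(-\Delta)^{\sigma/2}\quad(0<\sigma<2).
\]
Thus \eqref{prob} is a deterministic equation of Kardar--Parisi--Zhang type. For the fractional heat operator $H^s=(\partial_t-\Delta)^s$, its pointwise formula and its extension problem we refer to \cite{NS,ST}.

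Let us first recall what is known for power nonlinearities. Fujita \cite{F} showed that all positive solutions of $w_t-\Delta w=w^p$ blow up if $p<1+2/N$, while small ones are global if $p>1+2/N$. For $H^sw=w^p$ the threshold is $1+2s/(N+2-2s)$, see \cite{T}. Blow-up and Liouville theorems for that equation have recently been studied in \cite{GOX,SWWY}. To describe the effect of the potential, set
\begin{equation}\label{def_la}
\la_\gamma:=2^{2s}\frac{\Gamma(\frac{N-\gamma}{2})\Gamma(\frac{\gamma+2s}{2})}{\Gamma(\frac{N-\gamma-2s}{2})\Gamma(\frac\gamma2)},\qquad \Lambda_{N,s}:=\la_{(N-2s)/2}.
\end{equation}
The number $\Lambda_{N,s}$ is the best constant in the Hardy--Leray inequality, and $\gamma\mapsto\la_\gamma$ is an increasing bijection from $(0,\frac{N-2s}2]$ onto $(0,\Lambda_{N,s}]$, see \cite[Lemma 3.2]{FLS}. We denote its inverse by $\mu=\mu(\la)$ and put $\mu(0)=0$. Abdellaoui, Siclari and Primo \cite{ASP} studied \eqref{prob} with $w^p$ in place of $|Dw|^p$, for $0<\la<\Lambda_{N,s}$. They obtained the non-existence exponent $1+2s/\mu$ and the Fujita exponent $1+2s/(N+2-2s-\mu)$. In \cite[Section 7]{ASP} they ask what happens for $|\nabla w|^p$ and $|(-\Delta)^{s/2}w|^p$, both with and without the potential. This is the question we address.

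Less is known for gradient terms. Solutions of $w_t-\Delta w=|\nabla w|^p$ with regular data are global \cite{AB}. The exponent $(N+2)/(N+1)$ only governs the growth of their mass \cite{LS}; see \cite{KW} for fractional diffusion and \cite{CM} for a forcing term. Abdellaoui, Peral and Primo \cite{APP} discovered that a Hardy potential restores the Fujita phenomenon, and they found both critical exponents of \eqref{prob} for $s=1$ and $D=\nabla$. For the stationary problem with $s<1$ and $D=\nabla$, existence for $p<(\mu+2s)/(\mu+1)$ and non-existence above that value are proved in \cite{APPS}. Stationary equations with non-local gradients are studied in \cite{AFLY}. Finally, when $\la=0$, $s=\sigma=1$ and $p=2$, the function $Aw$ solves the cheap Navier--Stokes equation. Montgomery-Smith \cite{MS} proved blow-up for that equation for certain large data with non-negative Fourier transform.

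We define
\begin{equation}\label{def_exp}
p_+(\la):=\frac{\mu+2s}{\mu+\sigma},\qquad F(\la):=\frac{N+2-\mu}{N+2-2s-\mu+\sigma}.
\end{equation}
If $\sigma<2s$, then $1<F(\la)<p_+(\la)$. Our results are as follows.
\begin{itemize}
\item The case $0<\la\le\Lambda_{N,s}$. Here the answer is complete and has the same form for both gradients.
\begin{itemize}
\item If $p\ge p_+(\la)$, there is no non-trivial non-negative supersolution on any time interval (Theorem \ref{thm_nonex}). When $\sigma\ge2s$ this covers every $p>1$.
\item If $1<p\le F(\la)$, there are local solutions, but no non-trivial non-negative supersolution is global (Theorems \ref{thm_fujita_hardy} and \ref{thm_exist}).
\item If $F(\la)<p<p_+(\la)$, small data give global solutions (Theorem \ref{thm_exist}).
\end{itemize}
\item The case $\la=0$, $\sigma<2s$. Small data give global solutions if $p>F(0)$ (Theorem \ref{thm_exist0}). Below this exponent the two gradients differ.
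\begin{itemize}
\item If $D=\nabla$, solutions with Lipschitz data are global for every $p>1$ (Theorem \ref{thm_exist0}).
\item If $D=A$ and $1<p\le F(0)$, then $\norm{w(t)}_\infty$ blows up in finite time for every bounded, compactly supported $f\not\equiv0$ with $\iint f\ge0$ (Theorem \ref{thm_main}). This needs a condition on the dimension. The condition always holds for $N\ge4$, and it holds for $N\ge3$ in the case $\sigma=s$ proposed in \cite{ASP}. We do not know whether it can be removed.
\end{itemize}
\end{itemize}
Setting formally $\sigma=0$ in \eqref{def_exp} gives the exponents of \cite{ASP}, and $s=\sigma=1$ gives those of \cite{APP}.

Theorem \ref{thm_main} is the main result. It also covers the operator $\partial_t+(-\Delta)^{\alpha/2}$. For example, for $N\ge3$ every non-trivial solution of
\[
w_t-\Delta w=|(-\Delta)^{1/2}w|^p,\qquad 1<p\le\frac{N+2}{N+1},
\]
with $w(0)\in C_c^\infty(\R^N)$ and $\int w(0)\ge0$ blows up, whereas none does when $(-\Delta)^{1/2}$ is replaced by $\nabla$.

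The usual proofs of Fujita's theorem, by comparison, eigenfunctions or test functions, apply equally to supersolutions. No such proof can work here. By Proposition \ref{prop_super}, global supersolutions always exist, and blow-up can be prevented by \emph{increasing} $f$. We combine two facts instead. First, the equation is a gradient flow, so Levine's concavity argument \cite{L} limits the growth of a global solution. Second, since $-A$ generates a Markov semigroup, the averages $e^{-\rho A}w$ satisfy an inequality of Hamilton--Jacobi type in the scale variable $\rho$. The first fact is useful only at scales much larger than $\sqrt t$, and the second carries the information down to the scale $\sqrt t$. For the nonlinearity $w^p$ an energy proof of Fujita's theorem was given by Kavian \cite{K}. It relies on a Gaussian weight, which is not compatible with $A$.

For $\la>0$ the mechanism is different. The potential forces a peak at the origin. Hence a large solution either grows quickly or has a large gradient, and an iteration gives a universal bound.

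The plan of the paper is the following. Section \ref{sec_prelim} contains definitions and two lemmas. In Section \ref{sec_linear} we estimate the inverse of $H^s-\la|x|^{-2s}$, and in Section \ref{sec_local} we prove the universal bound. Section \ref{sec_zero} contains the a priori estimates for $\la=0$. The theorems are stated and proved in Section \ref{sec_main}, and Section \ref{sec_open} lists some open questions.

\section{Preliminaries}\label{sec_prelim}

\subsection{Functional setting}
Functions on $\R^N\times(0,T)$ are extended by zero to $t\le0$. We write $B_r=\{|x|<r\}$, $p'=p/(p-1)$ and
\[
V:=\la|x|^{-2s},\qquad n:=N+2-2s,\qquad \beta:=\frac{2s-\sigma p}{p-1}.
\]
Then $\beta+2s=p(\beta+\sigma)$, $\mu+2s<N$, and
\begin{equation}\label{eq_beta}
p\ge p_+(\la)\iff\beta\le\mu,\qquad\qquad p\le F(\la)\iff\beta\ge n-\mu.
\end{equation}
Let $G_t$ be the heat kernel. As in \cite{ASP,T}, we work with the inverse of $H^s$,
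\begin{equation}\label{def_J}
J_sg(t):=\frac1{\Gamma(s)}\int_0^\infty h^{s-1}G_h*g(t-h)\,dh .
\end{equation}
The classical formula for the Riesz potential of a power reads
\begin{equation}\label{eq_riesz}
\frac1{\Gamma(s)}\int_0^\infty h^{s-1}G_h*|x|^{-\gamma-2s}\,dh=\la_\gamma^{-1}|x|^{-\gamma},\qquad 0<\gamma<N-2s.
\end{equation}

\begin{definition}
Let $\la>0$, $T\in(0,\infty]$, and let $f\ge0$ be measurable. A \emph{very weak supersolution} of \eqref{prob} in $(0,T)$ is a non-negative $w\in L^1_{loc}(\R^N\times(0,T))$ with $Dw\in L^p_{loc}(\R^N\times(0,T))$ such that
\begin{equation}\label{def_super}
w\ge J_s(Vw+|Dw|^p+f)\quad\text{a.e. in }\R^N\times(0,T).
\end{equation}
It is a \emph{very weak solution} if equality holds. When $D=A$ we require $(1+|x|)^{-N-\sigma}w(t)\in L^1(\R^N)$ for a.e. $t$, and $Aw(t)$ is taken in the sense of distributions.
\end{definition}

A supersolution for some $f\ge0$ is also one for $f=0$. The class of supersolutions with $f=0$ is invariant under the maps
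\begin{equation}\label{eq_scaling}
w\mapsto r^\beta w(rx,t_0+r^2t)\one_{\{t>0\}},\qquad r>0,\quad 0\le t_0<T.
\end{equation}

\subsection{Properties of the operators $J_s$ and $D$}
Let $\Pi_h(x):=h^{-N/2}(1+|x|/\sqrt h)^{-N-\sigma}$. We use the standard bounds
\begin{equation}\label{eq_kernels}
G_h\le C\Pi_h,\qquad |DG_h|\le Ch^{-\sigma/2}\Pi_h,\qquad \Pi_h*|x|^{-a}\le C(|x|+\sqrt h)^{-a}.
\end{equation}
The last one holds uniformly for $a$ in compact subsets of $[0,N)$.

Given $d<n-\mu$, fix $b$ with
\begin{equation}\label{def_b}
\max\{d+2s-2,\ \mu+2s\}<b<N.
\end{equation}
For $t>0$, $\ell\in\R$ and $0\le a\le b$ we set
\[
z:=|x|/\sqrt t,\qquad \omega_{\ell,a}(x,t):=t^{-\ell/2}\min\{z^{-a},z^{-b}\}.
\]

\begin{lemma}\label{lem_conv}
If $a\in[0,b]$ and $a\ne2s$, then $J_s\omega_{d+2s,a}\le C\omega_{d,(a-2s)_+}$. If $\sigma<2s$ and $|g|\le\omega_{d+2s,\mu+2s}$, then $|DJ_sg|\le C\omega_{d+\sigma,\mu+\sigma}$.
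\end{lemma}

\begin{proof}
By scaling we may take $t=1$. By \eqref{eq_kernels} we have to estimate
\[
\int_0^1h^{k/2-1}\,\Pi_h*\omega_{d+2s,a}(1-h)\,dh,
\]
with $k=2s$ in the first case, and with $k=2s-\sigma$, $a=\mu+2s$ in the second. For $h>1/2$ we use $\omega_{d+2s,a}(y,\tau)\le\tau^{(b-d-2s)/2}|y|^{-b}$. The power of $\tau$ is integrable by \eqref{def_b}, so this part is at most $C(1+|x|)^{-b}$. The part $h<1/2$ is at most
\[
C\min\Big\{|x|^{-b},\int_0^1h^{k/2-1}(|x|+\sqrt h)^{-a}dh\Big\}\le C\min\{|x|^{-b},|x|^{-(a-k)_+}\}.\qedhere
\]
\end{proof}

In the next lemma it is essential that $C_0$ does not depend on $\e$.

\begin{lemma}\label{lem_poincare}
There is $C_0>0$, and for each $\e\in(0,1/4)$ there is $C_\e>0$, such that every $u\ge0$ on $\R^N$ with $Du\in L^1_{loc}$ satisfies
\[
\essinf_{B_\e}u\le C_0\int_{B_1}u\,dx+C_\e\int_{B_1}|Du|\,dx.
\]
\end{lemma}

\begin{proof}
For $D=\nabla$ this follows from the Poincar\'e inequality. Let $D=A$. Take $0\le\varphi_\e\in C_c^\infty(B_\e)$ with integral one, and $0\le\chi\in C_c^\infty(B_{3/4})$ with $\chi=1$ on $B_{1/2}$. Put $\psi_\e:=\chi A^{-1}\varphi_\e$, where $A^{-1}$ is the Riesz potential.

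Uniformly in $\e$, the function $(1-\chi)A^{-1}\varphi_\e$ is bounded in $C^2(\R^N)$ and $\psi_\e$ is bounded in $L^1$. Hence $A\psi_\e\ge\varphi_\e-C$ in $B_1$, and $|A\psi_\e|\le C|x|^{-N-\sigma}$ outside $B_1$. Moreover $A\chi$ is bounded, and $A\chi\le-c|x|^{-N-\sigma}$ outside $B_1$. So there are $K$ and $C_0$, independent of $\e$, such that
\[
\varphi_\e\le A(\psi_\e-K\chi)+C_0\one_{B_1}\quad\text{in }\R^N.
\]
Since $\psi_\e-K\chi\in C_c^\infty(B_1)$, it suffices to multiply by $u$ and integrate.
\end{proof}

\section{Estimates for the inverse of the operator $H^s-\frac{\la}{|x|^{2s}}$}\label{sec_linear}

Let $0<\la\le\Lambda_{N,s}$. We write $J_sV$ for the map $u\mapsto J_s(Vu)$, and on non-negative functions we define
\[
\mc R:=\sum_{k\ge0}(J_sV)^k,\qquad \mc G:=\mc RJ_s.
\]
By iteration, on any time interval $(0,T)$,
\begin{equation}\label{eq_minimal}
u,q\ge0\quad\text{and}\quad u\ge J_sVu+q\qquad\Longrightarrow\qquad u\ge\mc Rq.
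\end{equation}
The operator $\mc G$ has a kernel $\mc K(x,y,t-\tau)$. Each term of the series, and hence $\mc K$, is symmetric in $x,y$ and parabolically homogeneous of degree $-n$.

Estimates like those below are known for $\partial_t-\Delta$ and $\partial_t+(-\Delta)^s$ with a Hardy potential \cite{BGJP,MSe}. We prove what we need directly from \eqref{eq_riesz}. The barrier in Step 1 is modelled on the supersolution in \cite[Section 6.3]{ASP}. All pointwise statements refer to $x\ne0$.

\begin{proposition}\label{prop_upper}
Let $d<n-\mu$, let $b$ satisfy \eqref{def_b}, and let $0<\gamma<\mu$. Then $\mc R\omega_{d,\gamma}\le C\omega_{d,\mu}$.
\end{proposition}

\begin{proof}
For $L\ge1$ set
\[
Q_L:=t^{-d/2}\one_{\{z\le L\}},\qquad Z_\gamma:=z^{-\gamma}Q_1,\qquad Y_L:=\omega_{d,0}\one_{\{z>L\}}.
\]
Since $\omega_{d,\gamma}\le Q_L+Z_\gamma+Y_L$, we may treat these three functions separately.

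\emph{Step 1.} Let $\Psi:=t^{\mu+s-1}|x|^{-\mu}G_t(x)$. We claim that $J_sV\Psi=\Psi$. By scaling it is enough to check this at $t=1$. The identity $G_{1-\tau}(x-y)G_\tau(y)=G_1(x)G_{\tau(1-\tau)}(y-\tau x)$ gives
\[
J_sV\Psi(x,1)=\frac{\la G_1(x)}{\Gamma(s)}\int_0^1(1-\tau)^{s-1}\tau^{-s-1}\big(G_{(1-\tau)/\tau}*|\cdot|^{-\mu-2s}\big)(x)\,d\tau .
\]
The claim follows from the substitution $h=(1-\tau)/\tau$ and \eqref{eq_riesz}.

Now let $k:=(n-\mu-d)/2>0$ and $\Phi:=t^k\Psi=c\,t^{-d/2}z^{-\mu}e^{-z^2/4}$. At time $1$ we have $\Phi-J_sV\Phi=J_s[(1-t^k)V\Psi]$, which is bounded below by a positive constant on $B_L$. By scaling,
\begin{equation}\label{eq_Phi}
\Phi\ge J_sV\Phi+c_LQ_L .
\end{equation}
Thus $\mc RQ_L\le C\Phi\le C\omega_{d,\mu}$ by \eqref{eq_minimal}.

\emph{Step 2.} Let $0<\eta\le1$ and $2\eta\le\gamma\le\mu$. For all $y$ and all $h>0$,
\[
Z_\gamma(y,1-h)\ge|y|^{-\gamma}\big(1-C|y|^\eta-Ch^{\eta/2}\big).
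\]
This is clear if $|y|,h\le1/2$, and otherwise the right-hand side is negative for $C\ge2$. We insert this into \eqref{def_J} at $t=1$. The main term is given by \eqref{eq_riesz}. By \eqref{eq_kernels} the other two are at most
\[
C\int_0^\infty h^{s-1}(|x|+\sqrt h)^{\eta-\gamma-2s}dh\le C_\eta|x|^{\eta-\gamma}.
\]
By scaling we obtain
\begin{equation}\label{eq_Z1}
J_sVZ_\gamma\ge\frac{\la}{\la_\gamma}Z_\gamma-C_\eta Z_{\gamma-\eta},\qquad\text{uniformly for }\gamma\in[2\eta,\mu].
\end{equation}
For fixed $\gamma\in(0,\mu)$ we have $\la>\la_\gamma$, and $Z_{\gamma-\eta}\le\e Z_\gamma+C_\e Q_1$ for every $\e>0$. So there is $\delta>0$ with
\begin{equation}\label{eq_Z2}
(1+\delta)Z_\gamma\le J_sVZ_\gamma+CQ_1 .
\end{equation}
For $K$ large, $u:=K\Phi-Z_\gamma$ is non-negative, and $u\ge J_sVu+\delta Z_\gamma$ by \eqref{eq_Phi} and \eqref{eq_Z2}. Hence $\mc RZ_\gamma\le C\Phi$.

\emph{Step 3.} We have $VY_L\le\la L^{-2s}\omega_{d+2s,0}$. By Lemma \ref{lem_conv} we can fix $L$ so large that $J_sVY_L\le\frac12\omega_{d,0}\le\frac12(Y_L+Q_L)$. For $K$ large, $u:=Y_L+K\Phi$ then satisfies $u\ge J_sVu+\frac12Y_L$. Hence $\mc RY_L\le2u\le C\omega_{d,\mu}$.
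\end{proof}

\begin{proposition}\label{prop_lower}
If $u\ge0$ and $u\ge J_sVu$ in $\R^N\times(0,6)$, then
\begin{equation}\label{eq_harnack}
u(x,t)\ge c|x|^{-\mu}\int_0^1\!\!\int_{B_1}u\qquad\text{in }B_1\times(3,6).
\end{equation}
Moreover,
\begin{equation}\label{eq_kernel_lower}
\mc K(x,y,t)\ge c\,t^{\mu-n/2}|x|^{-\mu}|y|^{-\mu}\qquad\text{if }|x|,|y|\le\sqrt t/4 .
\end{equation}
\end{proposition}

\begin{proof}
We keep the notation of the previous proof, with $d=0$ and $\eta=\min\{1,\mu/4\}$. For $0<\gamma<\mu$ the function $\mc RZ_\gamma=Z_\gamma+\mc RJ_sVZ_\gamma$ is finite. Applying $\mc R$ to \eqref{eq_Z2} with $\gamma=\mu-\eta$ therefore gives $\mc RZ_{\mu-\eta}\le C\mc RQ_1$.

For $\mu/2<\gamma<\mu$, \eqref{eq_Z1} gives $Z_\gamma\le J_sVZ_\gamma+C_\eta Z_{\mu-\eta}$. Applying $\mc R$ and cancelling, we find $Z_\gamma\le C\mc RQ_1$ with $C$ independent of $\gamma$. Letting $\gamma\to\mu$,
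\begin{equation}\label{eq_RQ}
\mc RQ_1\ge c\,z^{-\mu}\one_{\{z\le1\}},\qquad\text{where }Q_1=\one_{\{|x|\le\sqrt t\}}.
\end{equation}

Let $m$ be the integral in \eqref{eq_harnack}. Then $J_s(Vu\one_{\{t<1\}})\ge cm$ on $B_2\times(2,6)$. So $\tilde u:=u\one_{\{t>2\}}$ satisfies $\tilde u\ge J_sV\tilde u+cm\,Q_1(x,t-2)$ for $t<6$. Now \eqref{eq_harnack} follows from \eqref{eq_minimal} and \eqref{eq_RQ}.

Next take $u=\mc K(\cdot,y,\cdot)$ with $|y|\le1/2$. By symmetry, $m=\mc G\one_{B_1\times(0,1)}(y,1)$. Since $J_s\one_{B_1\times(0,1)}\ge c\,Q_1(x,t-\frac12)$ for $t\le1$, \eqref{eq_RQ} gives $m\ge c|y|^{-\mu}$. Then \eqref{eq_harnack} yields \eqref{eq_kernel_lower} for $t=4$, and the general case follows by homogeneity.
\end{proof}

\section{Local behaviour of supersolutions}\label{sec_local}

Let $0<\la\le\Lambda_{N,s}$ and let $w$ be a very weak supersolution in $(0,T)$. For $t_0\ge0$ and $r>0$ consider the scale-invariant quantities
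\[
m(t_0,r):=r^{\beta-N-2}\int_{t_0}^{t_0+r^2}\!\!\int_{B_r}w,\qquad
e(t_0,r):=r^{\beta-n}\int_{t_0+3r^2}^{t_0+4r^2}\!\!\int_{B_r}|Dw|^p .
\]

\begin{proposition}\label{prop_universal}
The following hold for every $p>1$, with constants independent of $w$, $f$ and $T$.
\begin{enumerate}
\item[(i)] There is $C_*$ such that $m(t_0,r)\le C_*$ whenever $t_0+7r^2\le T$.
\item[(ii)] For each $\delta>0$ there is $\delta'>0$ such that, if $t_0+10r^2\le T$ and $m(t_0,r)\ge\delta$, then $e(t_0,r)\ge\delta'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $t_0+6r^2\le T$. We claim that, for $0<\e<1/4$,
\begin{gather}
\e^{-\mu}m(t_0,r)\le C\,m(t_0+3r^2,r)+C_\e\,e(t_0,r)^{1/p},\label{eq_key1}\\
m(t_0+3r^2,r)+e(t_0,r)\le C\,m(t_0+5r^2,r/2),\label{eq_key2}
\end{gather}
where $C$ does not depend on $\e$. By \eqref{eq_scaling} we may take $t_0=0$ and $r=1$. By \eqref{eq_harnack}, $w\ge c\,\e^{-\mu}m(0,1)$ a.e. in $B_\e\times(3,4)$. Applying Lemma \ref{lem_poincare} to $w(t)$ and integrating over $(3,4)$ gives \eqref{eq_key1}. Inequality \eqref{eq_key2} follows from \eqref{def_super}, because $V\ge\la$ in $B_1$ and the kernel of $J_s$ is bounded below on $B_2\times(1,3)$.

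Write $m=m(t_0,r)$ and $m'=m(t_0+5r^2,r/2)$. Since $p>1$, Young's inequality and \eqref{eq_key1}--\eqref{eq_key2} give
\[
\e^{-\mu}m\le C_1m'+C'_\e,
\]
with $C_1$ independent of $\e$. Fix $K>\max\{1,2^{N+2-\beta}\}$, and then $\e$ with $\e^{-\mu}\ge2C_1K$. If $m\ge C_*:=2\e^\mu C'_\e$, then $m'\ge Km$.

Suppose that (i) fails at $(t_0,r)$. Put $r_k=2^{-k}r$ and $t_{k+1}=t_k+5r_k^2$. Then $t_k+6r_k^2<t_0+\frac{20}3r^2<T$, and by induction $m(t_k,r_k)\ge K^kC_*$. On the other hand, $w\in L^1_{loc}$ gives $m(t_k,r_k)\le C2^{k(N+2-\beta)}$ for $k\ge1$. This contradicts the choice of $K$.

To prove (ii), use (i) in \eqref{eq_key1} and choose $\e$ with $\e^{-\mu}\delta\ge2CC_*$.
\end{proof}

\section{Estimates for global solutions in the case $\la=0$}\label{sec_zero}

\subsection{Mild solutions}
When $\la=0$ we can allow a more general diffusion at no extra cost. Let $0<\alpha\le2$, $\mc L:=(-\Delta)^{\alpha/2}$ and $\sigma<\alpha s$, and consider
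\begin{equation}\label{prob0}
(\partial_t+\mc L)^sw=|Dw|^p+f\quad\text{for }t>0,\qquad w=0\quad\text{for }t\le0.
\end{equation}
Problem \eqref{prob} with $\la=0$ is the case $\alpha=2$. Whenever we deal with \eqref{prob0}, $G_t$ denotes the kernel of $e^{-t\mc L}$, and $J_s$ is defined by \eqref{def_J} with this kernel. We set
\[
\kappa:=s-\frac\sigma\alpha\in(0,1),\qquad \theta:=s-\frac1{p'},\qquad
F_\alpha:=\frac{N+\alpha}{N+\alpha(1-s)+\sigma},\qquad p_*:=\frac{N-\sigma}{N(1-s)+\sigma}.
\]
Then $F_2=F(0)$, and
\begin{gather}
p\le F_\alpha\iff\kappa p'\ge1+\frac N\alpha\iff\Big(\theta-\frac\sigma\alpha\Big)p'\ge\frac N\alpha,\label{eq_pF}\\
p<p_*\iff\theta(N-\sigma)>\sigma(2-s).\label{eq_pstar}
\end{gather}

\begin{definition}
Let $X:=L^1(\R^N)\cap L^\infty(\R^N)$, and let $f$ be measurable with $\norm{f(t)}_X$ locally bounded on $[0,\infty)$. A \emph{mild solution} of \eqref{prob0} in $(0,T)$ is a function $w=J_sg$, where $\norm{g(t)}_X$ is locally bounded on $[0,T)$ and $g=|Dw|^p+f$. We call $f$ \emph{admissible} if, in addition, $f(t)=0$ for all $t$ larger than some $t_0$. No sign condition is imposed.
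\end{definition}

We have $Dw(t)=\int_0^tk(t-\tau)*g(\tau)\,d\tau$, where $k(t):=t^{s-1}DG_t/\Gamma(s)$ satisfies
\begin{equation}\label{eq_k}
\norm{k(t)}_1+t^{N/\alpha}\norm{k(t)}_\infty+t\norm{\partial_tk(t)}_1\le Ct^{\kappa-1}.
\end{equation}
So $Dw$ solves a Volterra equation in $X$ with a locally integrable kernel and a locally Lipschitz nonlinearity. By the contraction principle there is a unique mild solution on a maximal interval $(0,T^*)$. By the singular Gronwall inequality \cite[Lemma 7.1.1]{H}, a bound on $\norm{Dw}_\infty$ on a bounded interval gives one on $\norm{Dw}_1$. Hence $Dw$ is unbounded if $T^*<\infty$.

Let $P_\rho$ be the kernel of $e^{-\rho A}$. It is a probability density, and by \cite{BG,BJ}
\begin{equation}\label{eq_P}
P_\rho(x)\asymp\rho\,(\rho^{1/\sigma}+|x|)^{-N-\sigma},\qquad |AP_\rho|\le C\rho^{-1}P_\rho .
\end{equation}
Since $\sigma<\alpha$, we have $G_h\le CP_{h^{\sigma/\alpha}}$. Also, $G_h$ has a fixed positive mass in $B_{h^{1/\alpha}}$. Therefore
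\begin{equation}\label{eq_GP}
G_h*P_\rho\le CP_{\rho+h^{\sigma/\alpha}}\le C\Big(1+\frac{h^{\sigma/\alpha}}\rho\Big)P_\rho,\qquad\text{and}\qquad G_h*P_\rho\ge cP_\rho\ \text{ if }h^{\sigma/\alpha}\le\rho .
\end{equation}

In the rest of this section $D=A$, the datum $f$ is admissible, and $T^*=\infty$. We write $v:=Aw$ and $g:=|v|^p+f$. Constants may depend on $w$ and $f$.

\subsection{An energy estimate}
Let $\nu$ be the measure on $[0,\infty)$ such that $\int e^{-\zeta h}d\nu(\zeta)=h^{s-1}/\Gamma(s)$. Explicitly, $d\nu=\frac{\sin\pi s}{\pi}\zeta^{-s}d\zeta$ if $s<1$, and $\nu=\delta_0$ if $s=1$. Put $\mc B:=\zeta+\mc L$ and
\[
W(t,\zeta):=\int_0^te^{-h\mc B}g(t-h)\,dh,\qquad\text{so that}\qquad W_t+\mc BW=g,\qquad w=\int W\,d\nu .
\]
This is a spectral form of the extension in \cite{NS,ST}. For $s=1$ we simply have $W=w$. On functions $U(\zeta,x)$ we use
\[
\norm U_{\mc H}^2:=\int\norm{A^{1/2}U(\zeta)}_2^2\,d\nu(\zeta),\qquad q(U):=\norm{\mc B^{1/2}U}_{\mc H}^2,\qquad \norm U_{\mc V}^2:=\norm U^2_{\mc H}+q(U).
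\]
After a Fourier transform in $x$, the corresponding Hilbert spaces $\mc H$ and $\mc V$ are weighted $L^2$ spaces.

\begin{proposition}\label{prop_energy}
For all $t\ge1$ we have $\norm{W(t)}_{\mc H}\le C\sqrt t$.
\end{proposition}

\begin{proof}
\emph{Step 1: regularity.} Let $t_0<t<T$ and $0<h<1$. Then
\begin{multline*}
v(t+h)-v(t)=\int_0^{t_0}\big(k(t+h-\tau)-k(t-\tau)\big)*g(\tau)\,d\tau+\int_{t_0}^{t_0+h}k(t+h-\tau)*g(\tau)\,d\tau\\
+\int_{t_0}^tk(t-\tau)*\big(g(\tau+h)-g(\tau)\big)\,d\tau .
\end{multline*}
By \eqref{eq_k}, the first two terms have $L^2$ norm at most $C_Th(t-t_0)^{\kappa-1}$. In the third, $g=|v|^p$ and $v$ is bounded. The singular Gronwall inequality gives $\norm{v(t+h)-v(t)}_2\le C_Th(t-t_0)^{\kappa-1}$. So $v$ and $g$ are locally Lipschitz from $(t_0,\infty)$ to $L^2$.

By Plancherel's theorem,
\[
\norm{\mc B^{j/2}e^{-h\mc B}\phi}_{\mc H}\le C_jh^{(\kappa-1-j)/2}\norm\phi_2\qquad\text{for }\phi\in L^2(\R^N),\ j\ge0 .
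\]
For $j=0,1$ this is integrable at $h=0$, so $W$ is locally bounded in $\mc V$. For $t>t_1>t_0$ write
\[
W(t)=\int_0^{t_1}e^{-(t-\tau)\mc B}g(\tau)\,d\tau+\int_0^{t-t_1}e^{-h\mc B}g(t-h)\,dh .
\]
Use $j=2,3$ in the first term and the Lipschitz bound for $g$ in the second. It follows that $W$ is locally Lipschitz from $(t_0,\infty)$ to $\mc V$.

The map $\mc TU:=A\int U\,d\nu$ is bounded from $\mc V$ to $L^2$. This follows from the Cauchy--Schwarz inequality and
\[
|\xi|^\sigma\int\frac{d\nu(\zeta)}{1+\zeta+|\xi|^\alpha}=\frac{|\xi|^\sigma}{(1+|\xi|^\alpha)^s}\le1 .
\]
We have $v=\mc TW$. For a.e. $t>t_0$, the equation for $W$ gives
\begin{equation}\label{eq_weak}
(W_t,U)_{\mc H}+q(W,U)=\int_{\R^N}|v|^p\,\mc TU\,dx\qquad\text{for all }U\in\mc V .
\end{equation}

\emph{Step 2: concavity.} We follow \cite{L}. Let
\[
E:=\frac12q(W)-\frac1{p+1}\int_{\R^N}|v|^pv\,dx,\qquad Y:=\frac12\norm W_{\mc H}^2 .
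\]
Both are locally Lipschitz on $(t_0,\infty)$. Taking $U=W_t$ and $U=W$ in \eqref{eq_weak}, we get
\[
E'=-\norm{W_t}_{\mc H}^2,\qquad Y'=-(p+1)E+\frac{p-1}2q(W)\ge-(p+1)E .
\]
Suppose that $E(t_1)<0$ for some $t_1>t_0$. For $t>t_1$ we then have $E<0$, $Y>0$ and
\[
-2YE'\ge(Y')^2\ge-(p+1)EY'.
\]
So $-EY^{-(p+1)/2}$ is non-decreasing, and $Y'\ge cY^{(p+1)/2}$. This is impossible on an unbounded interval. Hence $E\ge0$ and $\int_{t_0+1}^\infty\norm{W_t}_{\mc H}^2\,dt\le E(t_0+1)$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

For $T\ge1$ and $\rho\ge T^{\sigma/\alpha}$ we define
\[
M(\rho,T):=\int_0^\infty\!\!\int_{\R^N}e^{-t/T}P_\rho\,|v|^p\,dx\,dt .
\]

\begin{corollary}\label{cor_M}
We have $M(\rho,T)\le CT^{1-s/2}\rho^{-(N-\sigma)/(2\sigma)}$.
\end{corollary}

\begin{proof}
For $\zeta\le1/T$, the definition of $W$ and \eqref{eq_GP} give
\[
c\int_0^T\!\!\int_{\R^N}P_\rho|v|^p\le\int_{\R^N}P_\rho W(T,\zeta)\,dx+C\rho^{-N/\sigma}\le\norm{A^{-1/2}P_\rho}_2\norm{A^{1/2}W(T,\zeta)}_2+C\rho^{-N/\sigma}.
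\]
Here $\norm{A^{-1/2}P_\rho}_2=C\rho^{-(N-\sigma)/(2\sigma)}$. We average over $\zeta\in[0,1/T]$ with respect to $\nu$. Since $\nu([0,1/T])=cT^{s-1}$, Proposition \ref{prop_energy} yields
\[
\int_0^T\!\!\int_{\R^N}P_\rho|v|^p\le CT^{1-s/2}\rho^{-(N-\sigma)/(2\sigma)}.
\]
Apply this to the pairs $(j^{\sigma/\alpha}\rho,jT)$ for $j=1,2,\dots$, use $P_\rho\le Cj^{N/\alpha}P_{j^{\sigma/\alpha}\rho}$, and sum with weights $e^{1-j}$.
\end{proof}

\subsection{A differential inequality in the scale variable}
Let
\[
S_{\rho,T}:=\frac{T^{-s}}{\Gamma(s)}\int_0^\infty e^{-h/T}h^{s-1}G_h*P_\rho\,dh ,
\]
which is the kernel of $(1+T\mc L)^{-s}e^{-\rho A}$. By \eqref{eq_GP}, $S_{\rho,T}\asymp P_\rho$ uniformly for $\rho\ge T^{\sigma/\alpha}$. For such $\rho$ and $T\ge1$, Corollary \ref{cor_M} justifies the use of Fubini's theorem in
\begin{equation}\label{def_a}
a_T(\rho):=T^{-s}\iint e^{-t/T}P_\rho\,w=\iint e^{-t/T}S_{\rho,T}\,g .
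\end{equation}
Here and below, $\iint$ is taken over $\R^N\times(0,\infty)$. Since $\partial_\rho P_\rho=-AP_\rho$, the function $a_T$ is locally absolutely continuous, and H\"older's inequality gives
\begin{equation}\label{eq_da}
|a_T'(\rho)|\le T^{-s}\iint e^{-t/T}P_\rho\,|v|\le T^{-\theta}M(\rho,T)^{1/p}.
\end{equation}

\begin{proposition}\label{prop_mass}
If $p\le F_\alpha$ and $p<p_*$, then $\iint|v|^p=-\iint f$.
\end{proposition}

\begin{proof}
\emph{Step 1: comparison of scales.} Put $\widetilde M(\rho,T):=M(\rho,T)+T^{-N/\alpha}$. The contribution of $f$ to the last integral in \eqref{def_a} is at most $CT^{-N/\alpha}$ in absolute value. So for a suitable $C_1$ we have
\[
\tilde a_T(\rho):=a_T(\rho)+C_1T^{-N/\alpha}\asymp\widetilde M(\rho,T),
\]
uniformly in $\rho$ and $T$. By \eqref{eq_da}, $|(\tilde a_T^{1/p'})'|\le CT^{-\theta}$. Integrating in $\rho$,
\begin{equation}\label{eq_scales}
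y(T):=\widetilde M(T^{\sigma/\alpha},T)\le C_2\widetilde M(\rho,T)+C_2(\rho T^{-\theta})^{p'}\qquad\text{for }T\ge1,\ \rho\ge T^{\sigma/\alpha}.
\end{equation}

\emph{Step 2: some decay.} By \eqref{eq_pF} and \eqref{eq_pstar} there is $\theta_1\in(\sigma/\alpha,\theta)$ with $\theta_1(N-\sigma)>\sigma(2-s)$. Take $\rho=T^{\theta_1}$ in \eqref{eq_scales} and use Corollary \ref{cor_M}. Every term on the right is then bounded by a negative power of $T$. Thus, for some $\e\in(0,N/\alpha]$,
\begin{equation}\label{eq_decay}
y(T)\le CT^{-\e}.
\end{equation}

\emph{Step 3: optimal decay.} Fix $K>1$ with $C_2K^{-\e}\le1/2$, and take $\rho=(KT)^{\sigma/\alpha}$ in \eqref{eq_scales}. Since $M$ is non-decreasing in $T$, \eqref{eq_pF} gives
\[
y(T)\le C_2\,y(KT)+C_3T^{-N/\alpha}\qquad\text{for }T\ge1.
\]
Iterating, $y(T)\le C_2^jy(K^jT)+2C_3T^{-N/\alpha}$ for every $j$. The first term tends to zero by \eqref{eq_decay}. Therefore
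\[
\iint e^{-t/T}P_1(T^{-1/\alpha}x)\,|v|^p\le T^{N/\alpha}y(T)\le2C_3 .
\]
Letting $T\to\infty$, we find that $|v|^p$ and $g$ are integrable on $\R^N\times(0,\infty)$.

\emph{Step 4: the total mass vanishes.} Let $\Delta_T:=T^{N/\alpha}\big(a_T(T^{\sigma/\alpha})-a_T(2T^{\sigma/\alpha})\big)$. By \eqref{def_a}, scaling and dominated convergence,
\[
\lim_{T\to\infty}\Delta_T=\big(S_{1,1}(0)-S_{2,1}(0)\big)\iint g .
\]
The factor in brackets is positive, by Fourier inversion.

On the other hand, the first inequality in \eqref{eq_da} and \eqref{eq_P} give, for every $\tau>0$,
\begin{align*}
|\Delta_T|&\le CT^{-\kappa}\iint e^{-t/T}P_1(T^{-1/\alpha}x)|v|\\
&\le CT^{-\kappa}\int_0^\tau\norm{v(t)}_1dt+CT^{-\kappa+(1+N/\alpha)/p'}\Big(\int_\tau^\infty\norm{v(t)}_p^p\,dt\Big)^{1/p}.
\end{align*}
The last power of $T$ is non-positive by \eqref{eq_pF}. Letting first $T\to\infty$ and then $\tau\to\infty$, we obtain $\iint g=0$.
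\end{proof}

\section{Non-existence and Fujita-type behaviour}\label{sec_main}

\subsection{A non-existence result}

\begin{theorem}\label{thm_nonex}
Let $0<\la\le\Lambda_{N,s}$, $p>1$, $p\ge p_+(\la)$, $f\ge0$ and $T>0$. Then every very weak supersolution of \eqref{prob} in $(0,T)$ vanishes identically. In particular, there is none if $f\not\equiv0$.
\end{theorem}

\begin{proof}
Suppose that $w\not\equiv0$. Since $w\ge J_sVw$, the function $w$ is positive a.e. after some time. By \eqref{eq_scaling} we may assume that $T\ge10$ and $m(0,1)>0$. Constants may now depend on $w$.

By \eqref{eq_harnack}, $m(t_0,r)\ge cr^{\beta-\mu}$ for $t_0\in[3,4]$ and $r\le1/2$. In view of \eqref{eq_beta} and Proposition \ref{prop_universal}(i), this forces $\beta=\mu$. Part (ii) then gives $e(t_0,r)\ge c$ for the same $t_0$ and $r$. Summing over $t_0=3+jr^2\in[3,4]$,
\[
\int_3^5\!\!\int_{B_r}|Dw|^p|y|^{\mu+2s-N}\ge r^{\mu+2s-N}\int_3^5\!\!\int_{B_r}|Dw|^p\ge c\qquad\text{for all }r\le1/2 .
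\]
The left-hand side does not tend to zero with $r$. Hence it is infinite for every $r$.

By \eqref{eq_minimal} we have $w\ge\mc G|Dw|^p$. For $|x|<|y|<1/6$, \eqref{eq_kernel_lower} gives
\[
\int_0^1\mc K(x,y,h)\,dh\ge\int_{16|y|^2}^{32|y|^2}\mc K(x,y,h)\,dh\ge c|x|^{-\mu}|y|^{\mu+2s-N}.
\]
Consequently
\[
r^{\mu-N}\int_3^6\!\!\int_{B_r}w\ge c\int_3^5\!\!\int_{B_{1/6}\setminus B_r}|Dw|^p|y|^{\mu+2s-N}\longrightarrow\infty\qquad\text{as }r\to0 .
\]
But $(3,6)$ is covered by at most $4r^{-2}$ intervals of length $r^2$. So the left-hand side is at most $4C_*$ by Proposition \ref{prop_universal}(i), a contradiction.
\end{proof}

\subsection{Blow-up results}
We begin with the case in which the potential is present.

\begin{theorem}\label{thm_fujita_hardy}
Let $0<\la\le\Lambda_{N,s}$, $1<p\le F(\la)$ and $f\ge0$. Then \eqref{prob} has no non-trivial very weak supersolution in $(0,\infty)$.
\end{theorem}

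\begin{proof}
Suppose that $w$ is one. As before we may assume $m(0,1)>0$, and then $e(0,1)>0$ by Proposition \ref{prop_universal}(ii). So
\[
I(R):=\int_0^{4R^2}\!\!\int_{B_R}|Dw|^p|y|^{-\mu}\ge I(1)>0\qquad\text{for }R\ge1 .
\]
From $w\ge\mc G|Dw|^p$ and \eqref{eq_kernel_lower} we get $w\ge cR^{\mu-n}I(R)$ in $B_R\times(20R^2,21R^2)$. Hence
\[
C_*\ge m(20R^2,R)\ge cR^{\beta+\mu-n}I(R).
\]
By \eqref{eq_beta}, this forces $\beta=n-\mu$ and $I(\infty)<\infty$. It also shows that $m(20R^2,R)\ge c$. Proposition \ref{prop_universal}(ii) now gives
\[
0<c\le e(20R^2,R)\le\int_{23R^2}^{24R^2}\!\!\int_{B_R}|Dw|^p|y|^{-\mu}\qquad\text{for all }R\ge1 ,
\]
which contradicts $I(\infty)<\infty$.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm_main}
Let $0<s\le1$, $0<\alpha\le2$, $0<\sigma<\alpha s$ and $D=(-\Delta)^{\sigma/2}$. Assume that
\[
1<p\le F_\alpha=\frac{N+\alpha}{N+\alpha(1-s)+\sigma}.
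\]
Assume also that $N\ge4$, or that $N=3$ and $\sigma\le9s/7$, or more generally that $p<p_*$. Then, for every admissible $f\not\equiv0$ with $\iint f\ge0$, the mild solution of \eqref{prob0} satisfies
\[
T^*<\infty\qquad\text{and}\qquad\limsup_{t\to T^*}\norm{w(t)}_\infty=\infty .
\]
\end{theorem}

\begin{proof}
The inequality $F_\alpha<p_*$ is equivalent to
\[
sN^2>\sigma\big(N+2\alpha-\alpha s+\sigma\big).
\]
The right-hand side is less than $\sigma(N+4)$. So the inequality holds if $N\ge4$, or if $N=3$ and $\sigma\le9s/7$. Thus $p<p_*$ in all cases.

Suppose that $T^*=\infty$. Proposition \ref{prop_mass} gives $Aw=0$. Since $w(t)\in L^2$, it follows that $J_sf=w=0$. Taking the Fourier transform in $x$ and the Laplace transform in $t$, we get $f=0$, a contradiction. Hence $T^*<\infty$, and $v=Aw$ is unbounded.

It remains to show that $w$ is unbounded. For $h>0$ write $v=AG_h*w+A(w-G_h*w)$, and note that
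\[
\int_0^\infty\tau^{s-1}\norm{A(G_\tau-G_{\tau+h})}_1d\tau\le C\int_0^\infty\tau^{\kappa-1}\min\{1,h/\tau\}\,d\tau=Ch^\kappa .
\]
Let $\norm\cdot$ be the supremum norm on $\R^N\times(0,T)$, where $T<T^*$. Then
\[
\norm v\le Ch^{-\sigma/\alpha}\norm w+Ch^\kappa(\norm v^p+\norm f).
\]
Choosing $h$ so that $Ch^\kappa\norm v^{p-1}=1/2$, we obtain
\[
\norm v\le C\norm v^{\sigma(p-1)/(\alpha\kappa)}\norm w+\norm v^{1-p}\norm f .
\]
Since $p\le F_\alpha$, we have $\sigma(p-1)<\alpha\kappa$. As $T\to T^*$ we have $\norm v\to\infty$, and therefore $\norm w\to\infty$.
\end{proof}

\begin{corollary}
Let $s=1$, and let $N,\alpha,\sigma,p$ be as in Theorem \ref{thm_main}. Suppose that $w_0,Aw_0\in X$, $w_0\not\equiv0$ and $\int w_0\ge0$. Then the solution of
\[
w_t+(-\Delta)^{\alpha/2}w=|(-\Delta)^{\sigma/2}w|^p,\qquad w(0)=w_0,
\]
blows up in $L^\infty$ in finite time.
\end{corollary}

\begin{proof}
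Here $w=G_t*w_0+J_1|Aw|^p$, with $Aw$ locally bounded in $X$ on a maximal interval $[0,T^*)$. Fix $\tau\in(0,T^*)$ and let $\chi(t):=\min\{t/\tau,1\}$. Then $\chi w$ is the maximal mild solution of \eqref{prob0} with the admissible datum $f=\chi'w+(\chi-\chi^p)|Aw|^p$. Since $\int w(t)\ge\int w_0$, we have $\iint f\ge0$. Since $\chi w\not\equiv0$, we have $f\not\equiv0$. So Theorem \ref{thm_main} applies.
\end{proof}

\subsection{Existence of solutions}
The next two theorems show that the exponents above are optimal.

\begin{theorem}\label{thm_exist}
Let $0<\la\le\Lambda_{N,s}$ and $1<p<p_+(\la)$.
\begin{enumerate}
\item[(i)] If $0\le f\le C(1+|x|)^{-N}$, then \eqref{prob} has a very weak solution in $(0,T)$ for some $T>0$.
\item[(ii)] If $p>F(\la)$, there is $\delta>0$ such that \eqref{prob} has a very weak solution in $(0,\infty)$ whenever $0\le f\le\delta(|x|^2+t)^{-s-\beta/2}$.
\end{enumerate}
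\end{theorem}

\begin{proof}
The hypothesis on $p$ implies $\sigma<2s$ and $\beta>\mu$. In case (i) choose $d$ with $\mu<d<\min\{\beta,N-2s,n-\mu\}$, and let $T\le1$. In case (ii) take $d=\beta$ and $T=\infty$. Choose $b<d+2s$ satisfying \eqref{def_b}, and choose $a$ with
\[
\max\{2s,\ p(\mu+\sigma)\}<a<\mu+2s .
\]
Let $\norm g:=\sup_{0<t<T}\norm{g(t)/\omega_{d+2s,a}(t)}_\infty$. Then $\norm f\le C$ in case (i), and $\norm f\le\delta$ in case (ii).

By Lemma \ref{lem_conv} and Proposition \ref{prop_upper}, $|\mc Gg|\le C\norm g\,\omega_{d,\mu}$. We have $\mc Gg=J_s(V\mc Gg+g)$ and $V\omega_{d,\mu}\le\la\,\omega_{d+2s,\mu+2s}$. So Lemma \ref{lem_conv} gives
\[
|D\mc Gg|\le C\norm g\,\omega_{d+\sigma,\mu+\sigma}.
\]
Moreover $\omega_{d+\sigma,\mu+\sigma}^p\le\vartheta\,\omega_{d+2s,a}$, where $\vartheta=T^{(p-1)(\beta-d)/2}$ in case (i) and $\vartheta=1$ in case (ii). Hence the map $\mc N(g):=|D\mc Gg|^p+f$ satisfies
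\[
\norm{\mc N(g_1)-\mc N(g_2)}\le C\vartheta\,(\norm{g_1}+\norm{g_2})^{p-1}\norm{g_1-g_2}.
\]
If $T$, respectively $\delta$, is small, then $\mc N$ is a contraction of the ball $\{\norm g\le2\norm f\}$. Its fixed point $g$ is non-negative, and $w=\mc Gg$ is a very weak solution.
\end{proof}

\begin{remark}
Neither the smallness nor the decay rate in (ii) can be dropped. Indeed, if a supersolution exists and $9r^2\le T$, then \eqref{def_super} and Proposition \ref{prop_universal}(i) give $r^{\beta-n}\int_0^{r^2}\int_{B_r}f\le C\,m(2r^2,r)\le CC_*$.
\end{remark}

\begin{theorem}\label{thm_exist0}
Let $\sigma<\alpha s$ and let $f$ be admissible.
\begin{enumerate}
\item[(i)] If $p>F_\alpha$ and $\delta>0$ is small, then the mild solution of \eqref{prob0} with datum $\delta f$ is global. This holds for both choices of $D$.
\item[(ii)] If $\alpha=2$, $D=\nabla$ and $\nabla f$ is bounded, then the mild solution is global for every $p>1$.
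\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq_pF}, $\ell:=p(1-\kappa)+(p-1)N/\alpha>1$. Let
\[
\norm g_*:=\sup_{t>0}\,(1+t)^\ell\big(\norm{g(t)}_1+(1+t)^{N/\alpha}\norm{g(t)}_\infty\big).
\]
Using \eqref{eq_k}, and splitting the time integral at $t/2$ when $t\ge1$, we get
\[
\norm{DJ_sg(t)}_1+(1+t)^{N/\alpha}\norm{DJ_sg(t)}_\infty\le C(1+t)^{\kappa-1}\norm g_* .
\]
By the choice of $\ell$, it follows that
\[
\norm{\,|DJ_sg_1|^p-|DJ_sg_2|^p}_*\le C(\norm{g_1}_*+\norm{g_2}_*)^{p-1}\norm{g_1-g_2}_* .
\]
The contraction principle gives the result.

(ii) Let $T<T^*$ and $y\in\R^N$. Put $u:=w(\cdot+y,\cdot)-w$ and $K:=|y|\norm{\nabla f}_\infty$. For $t\le T$ we have $u=J_s\phi$, where $\phi$ is bounded and $\phi\le C_T|\nabla u|+K$. The gradient $\nabla u$ is uniformly continuous, being the convolution of $\phi$ with an integrable kernel.

Mollify in $(x,t)$ with a kernel supported in $\{t>0\}$. This gives smooth functions $u_\e$ with bounded derivatives, vanishing for $t\le0$, such that
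\[
H^su_\e\le C_T|\nabla u_\e|+K+o(1)\qquad\text{uniformly as }\e\to0 .
\]
For $s<1$ we use the pointwise formula of \cite{ST},
\[
H^su_\e(t)=\frac s{\Gamma(1-s)}\int_0^\infty\big(u_\e(t)-G_h*u_\e(t-h)\big)\frac{dh}{h^{1+s}} .
\]
Take a sequence along which $u_\e$ tends to its supremum over $\{t\le T\}$. Along it $\nabla u_\e\to0$, and the integral over $h<T$ has non-negative lower limit. For $h\ge T$ we have $u_\e(t-h)=0$. Hence $\sup u_\e\le\Gamma(1-s)T^s(K+o(1))$. For $s=1$ the classical maximum principle gives $\sup u_\e\le T(K+o(1))$.

In both cases $|\nabla w|\le C_sT^s\norm{\nabla f}_\infty$ for $t\le T$, so $T^*=\infty$.
\end{proof}

Finally we show that Theorem \ref{thm_main} is false for supersolutions, even for those that are integrable in $x$.

\begin{proposition}\label{prop_super}
Let $D=A$, $\sigma<\alpha s$ and $p>1$, and let $f_0\ge0$ be bounded with compact support. Then there is a bounded $f\ge f_0$, with $\norm{f(t)}_X$ locally bounded, for which the mild solution of \eqref{prob0} is positive and global.
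\end{proposition}

\begin{proof}
For $K,\rho_0\ge1$ let $\rho(t):=\rho_0(1+t)^2$ and $g(x,t):=KP_1(\rho(t)^{-1/\sigma}x)$. If $0<\tau<t$, then $\rho(\tau)+(t-\tau)^{\sigma/\alpha}\le2\rho(t)$. So \eqref{eq_P} and \eqref{eq_GP} give
\[
|AG_{t-\tau}*g(\tau)|\le C\rho(\tau)^{-1}g(t),\qquad\text{and hence}\qquad|AJ_sg|\le C\rho_0^{-1}g .
\]
Choose first $K$ and then $\rho_0$ so large that $g\ge2f_0$ and $|AJ_sg|^p\le g/2$. Then $w=J_sg$ solves \eqref{prob0} with $f:=g-|Aw|^p\ge f_0$.
\end{proof}

\section{Open problems}\label{sec_open}

The main remaining question is whether Theorem \ref{thm_main} holds without the condition $p<p_*$. In particular, the case $\la=0$, $N=2$, $D=(-\Delta)^{s/2}$ of the question in \cite{ASP} is not settled here. The condition is used only to obtain \eqref{eq_decay}. Any other proof of that estimate, with any $\e>0$, would remove it.

It would also be interesting to find the rate and the profile of the blow-up in Theorem \ref{thm_main}. Another natural problem is the case $\la=0$ with the Riesz fractional gradient $\nabla(-\Delta)^{(\sigma-1)/2}$, for which we know neither a comparison principle nor a gradient structure.

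\end{document}
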